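\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exe}{Example}[section]
\newtheorem{obs}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sign}{\operatorname{sign}}

\title{The Lifting Bifurcation Problem\\ on Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A lift of a coupled cell network can have bifurcation branches that do not come from the quotient only if its center subspace is larger. We study the converse for arbitrary networks, cells of any dimension and critical eigenvalues of any Jordan type.
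We first prove that a generic Hopf bifurcation at an eigenvalue of algebraic multiplicity $m$ has at least $m$ branches of periodic orbits, in every network.
If the multiplicities in the quotient and in the lift are $m_N<m_L$, then the lift generically has a new periodic branch whenever $m_N\leq1$ or $m_L-m_N$ is odd. For every other pair of multiplicities we construct a lift that generically has none.
For steady-state bifurcations, we prove that the center subspace increases if and only if a generic system on the lift has a new \emph{complex} branch. We bound the number of these branches from below and give conditions for the existence of a new real branch.

\medskip\noindent
\textit{2020 Mathematics subject classification:} 37G10; 37G15; 34C23; 34D06
\end{abstract}

\section{Introduction}

A coupled cell network prescribes which variables enter each equation of a dynamical system, and which equations have the same form. In the formalism of \cite{SGP03,GST05}, a balanced coloring of a network $L$ gives a subspace that is invariant for all its systems. The dynamics on that subspace is governed by a quotient network $N$, and $L$ is called a lift of $N$. The lifting bifurcation problem, posed in \cite{ADGL09}, is to decide when $L$ has new bifurcation branches, that is, branches outside this subspace.

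New branches require the center subspace of $L$ to be larger than that of $N$. In \cite{S17a}, Soares studied the converse for steady-state bifurcations on layered feed-forward networks. He proved it for several kinds of lifts, and he found open sets of systems for which it fails. Later work treats the valency eigenvalue \cite{ADS19} and a related problem for coalescences of networks \cite{AS23}. Branching lemmas are available for simple eigenvalues and some semisimple ones \cite{S17b,NSS23}. These results rely on a special architecture or on a tractable reduced equation, and a general network has neither.

For Hopf bifurcation at a multiple eigenvalue, degree theory gives one continuum of periodic solutions \cite{CMY78,I85}. Branches have been counted in particular networks: Elmhirst and Golubitsky \cite{EG06} found two or four at certain double eigenvalues, and Rink and Sanders \cite{RS13} found $m$ in the feed-forward chain with $m$ critical cells. We show that these counts obey a general law. In every network, a generic Hopf bifurcation of algebraic multiplicity $m$ has at least $m$ branches. If the network is strongly connected, their number has the parity of $m$. See Theorem~\ref{teo:hopf}.

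We then determine exactly which multiplicities $m_N<m_L$ force a new periodic branch: those with $m_N\leq1$ or $m_L-m_N$ odd. See Theorems~\ref{teo:lifthopf} and~\ref{teo:sharp}. Moreover, there are at least $m_L-m_N$ new branches if the critical eigenvalue is at most simple in each strongly connected component of $N$. For such quotients, which include feed-forward networks, the increase of the center subspace is necessary and sufficient.

For steady-state bifurcations, we prove that this increase is always necessary and sufficient for a generic system to have a new complex branch, Theorem~\ref{teo:liftss}. So in every exception, including those of \cite{S17a}, the new branches exist but are not real. Proposition~\ref{prop:real} gives sufficient conditions for a new real branch. We do not characterize the real case completely.

Several ideas are borrowed. Projective spaces were used to study Hopf bifurcation by Ize \cite{I85} and, in the presence of symmetry, by Field and Swift \cite{FS94}. To turn an index into a number of branches we need nondegenerate orbits, using only perturbations that respect the network. Part of that argument, Lemma~\ref{lem:coin}, is a version of the rigidity results in \cite{GRW10,GRW12,J12,JP25}. We prove it because we need analytic perturbations that fix the linear part. Theorem~\ref{teo:liftss} is a relative form of the principle that a singular linearization forces bifurcation in complex analytic problems \cite{D73}. Local multiplicities are used in a similar way in \cite{Z07} to detect periodic points of holomorphic maps.

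Sections~\ref{sec:net} and~\ref{sec:ccs} contain the definitions. Generic steady-state and Hopf bifurcations are studied in Sections~\ref{sec:ss} and~\ref{sec:hopf}, which are independent of each other. Section~\ref{sec:lift} applies them to the lifting bifurcation problem.

\section{Networks and their lifts}\label{sec:net}

In this section, we fix the terminology on networks, which is that of \cite{GST05}.

\begin{defi}
A \emph{network} is a finite directed graph, possibly with loops and multiple edges, whose cells and edges are labeled by types. We write $C$ for its set of cells, $I(c)$ for the set of edges targeting $c$ and $s(e)$ for the source of an edge $e$. Two cells $c,c'$ of the same type are \emph{input equivalent} if there is a type-preserving bijection $I(c)\to I(c')$. A coloring of the cells is \emph{balanced} if any two cells of equal color are input equivalent through a bijection that preserves the colors of the sources.
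\end{defi}

A balanced coloring of $L$ defines a \emph{quotient} $N$ whose cells are the colors, and $L$ is a \emph{lift} of $N$. Let $\pi$ send each cell to its color. The edges targeting $\pi(c)$ are copies of the edges $e\in I(c)$, with sources $\pi(s(e))$. We regard the coloring as part of the lift. In \cite{S17a} all colorings with quotient $N$ are considered together. The two conventions agree when the coloring is unique, as it is for backward connected feed-forward lifts \cite[Lemma 3.3]{S17a}.

A \emph{component} is a strongly connected component, possibly a single cell. For a component $S$, let $S^+\supseteq S$ be the set of cells reachable from $S$.

\begin{lem}\label{lem:comp}
For each component $K$ of $N$ there is a component $S_K$ of $L$ such that $\pi(S_K)=K$ and $S_K$ is not reachable from $\pi^{-1}(K)\setminus S_K$.
\end{lem}

\begin{proof}
Each component of $L$ is mapped into a component of $N$. Among those mapped into $K$, choose $S_K$ not reachable from the others. If $c\in S_K$, an edge from $K$ to $\pi(c)$ is a copy of an edge from $\pi^{-1}(K)$ to $c$, whose source must be in $S_K$. Since $K$ is strongly connected, $\pi(S_K)=K$.
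\end{proof}

\section{Coupled cell systems}\label{sec:ccs}

Each cell has a coordinate $x_c\in V=\R^d$, and $X=V^C$. Order each $I(c)$ by type. The \emph{input} of $c$ is
$$u_c(x)=\big(x_c,(x_{s(e)})_{e\in I(c)}\big).$$
Let $\Gamma_c$ be the group that permutes the entries given by edges of equal type. The inputs $u_c(x)$ and $u_{c'}(x')$ are \emph{equivalent} if $c,c'$ are input equivalent and the two inputs lie in one $\Gamma_c$-orbit. A map $F:X\to X$ is \emph{admissible} if $F_c=f_c\circ u_c$, where $f_c$ is $\Gamma_c$-invariant and $f_c=f_{c'}$ for input equivalent cells. For example, any $\phi:V\to V$ and $\psi:V^2\to V$ give admissible maps
\begin{equation}\label{eq:pert}
\phi^L(x)_c=\phi(x_c),\qquad \psi^L(x)_c=\psi(x_c,x_c)+\sum_{e\in I(c)}\psi(x_c,x_{s(e)}).
\end{equation}

We consider smooth admissible families $\dot x=F(x,\lambda)$ with $F(0,\lambda)=0$, in the topology of $C^\infty$ convergence on compact sets. A property is \emph{generic} in a space of families if it holds on an open and dense subset. Admissible maps can be approximated by admissible polynomials, by averaging over the groups $\Gamma_c$.

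The \emph{synchrony subspace} $\Delta=\{x:x_c=x_{c'}\text{ if }\pi(c)=\pi(c')\}$ is invariant by admissible maps, and $F|_\Delta$ is admissible for $N$ \cite[Theorems 4.3 and 5.2]{GST05}. In linear coordinates $x=(y,w)$ with $\Delta=\{w=0\}$, we can therefore write
\begin{equation}\label{eq:split}
F(x,\lambda)=\big(g(x,\lambda),\,M(x,\lambda)w\big),\qquad \tau=\det M.
\end{equation}
At points of $\Delta$, the Jacobian $D_xF$ is block triangular with diagonal blocks $D_yg$ and $M$. A branch of any kind is \emph{new} if it is not contained in $\Delta$.

For $W\subseteq C$, the \emph{subsystem} $F^W$ consists of the $W$-coordinates of $F$, with all other cells set to zero. Let $S$ be a component. A solution of $F^{S^+}$ extends by zero to a solution of $F$, and it restricts to a solution of $F^S$. By Lemma~\ref{lem:comp}, $F^{S_K}$ preserves the subspace of $V^{S_K}$ where cells of equal color agree, and its restriction to that subspace is the subsystem of $F|_\Delta$ on $K$.

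\section{Steady-state bifurcations for networks}\label{sec:ss}

Fix a singular linear admissible map $J$. Let $\mathcal V$ be the space of families with $D_xF(0,0)=J$, and let $\mathcal V_{\rm odd}$ consist of those that are odd in $x$. In algebraic statements we identify $F$ with its Taylor series.

\begin{defi}
A family $F\in\mathcal V$ is \emph{nondegenerate} if the ideals $(F,\lambda)$ and $(F,\det D_xF)$ have finite codimension in $\CC[[x,\lambda]]$. A \emph{complex branch} is a vector $b$ of formal power series in some $\lambda^{1/q}$, with complex coefficients and no constant term, such that $F(b,\lambda)=0$. Distinct series count as distinct branches.
\end{defi}

\begin{prop}\label{prop:genss}
Nondegeneracy is generic in $\mathcal V$ and in $\mathcal V_{\rm odd}$.
\end{prop}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal. By Nakayama's lemma, an ideal has codimension at most $k$ if and only if this holds modulo $\mathfrak m^{k+1}$. That is a Zariski open condition on the $k$-jets of its generators. Hence nondegeneracy is open.

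For density, let $F$ be polynomial and put $F_{\phi,a}=F+\phi^L+a\lambda x$. Here $a\in\CC$ and $\phi(u)=O(|u|^2)$ is a complex polynomial map of bounded degree, odd in the odd case. Partition $X\otimes\CC$ according to which relations $x_c=0$ and $x_c=x_{c'}$ hold, using $x_c=\pm x_{c'}$ in the odd case. A piece on which the cells take $r$ distinct nonzero values $v_1,\dots,v_r$ (up to sign in the odd case) has dimension $rd$. If the degree bound is large, Hermite interpolation lets us prescribe all $\phi(v_j)$ and $D\phi(v_j)$.

Fix $x$ in this piece and $\lambda\in\CC$. The parameters $(\phi,a)$ with $F_{\phi,a}(x,\lambda)=0$ form an affine space, possibly empty, of codimension at least $rd$. If $\lambda\neq0$, add $t/\lambda$ to $a$ and add to $\phi$ a map with value $-tv_j$ and derivative $0$ at each $v_j$. This keeps the equilibrium and adds $t\,Id$ to its Jacobian. So the parameters for which the equilibrium is singular have codimension at least $rd+1$.

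Thus the set of all $(x,\lambda,\phi,a)$ with $F_{\phi,a}=0$ and $\lambda\det D_xF_{\phi,a}=0$ has dimension at most that of the parameter space. Its fibers are finite outside a proper algebraic set of parameters. There $F_{\phi,a}$ is nondegenerate, by the Nullstellensatz, and there are arbitrarily small real parameters of this kind.
\end{proof}

\begin{lem}\label{lem:red}
Let $F$ be nondegenerate and let $\mu(F)$ be the codimension of $(F,\lambda)$. Then $F$ has exactly $\mu(F)$ complex branches, $\det D_xF$ is nonzero on each of them, and every series that vanishes on all of them belongs to $(F)$. Moreover, $F|_\Delta$ is nondegenerate.
\end{lem}

\begin{proof}
The coordinates of $F$, together with $\lambda$, form a system of parameters and hence a regular sequence. So $\mathcal A=\CC[[x,\lambda]]/(F)$ is a free $\CC[[\lambda]]$-module of rank $\mu(F)$. Let $\mathbb K$ be the algebraically closed field of Puiseux series. Since $\lambda\mathcal A$ contains a power of the maximal ideal, the points of the finite $\mathbb K$-algebra $\mathcal A\otimes\mathbb K$ are the evaluations at complex branches. Some power of $\lambda$ lies in $(F,\det D_xF)$, so $D_xF$ is invertible at each point, and all points are reduced. Therefore $\mathcal A$ embeds in $\mathcal A\otimes\mathbb K\cong\mathbb K^{\mu(F)}$. The last claim follows from $\det D_xF=\tau\det D_yg$ on $\Delta$.
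\end{proof}

If $F$ is nondegenerate, the origin is also isolated among the real zeros of $(F,\lambda)$ and of $(F,\det D_xF)$. By the Implicit Function Theorem, the other small real equilibria form finitely many smooth curves, each defined for small $\lambda$ of one sign and tending to the origin. We call them \emph{real branches}. Each one is contained in $\Delta$ or disjoint from it. For analytic $F$ the complex branches converge, and their real values give the real branches.

\section{Hopf bifurcations for networks}\label{sec:hopf}

Fix a real analytic family $J(\lambda)$ of linear admissible maps with the following property.
\begin{itemize}
\item[(H)] The only eigenvalues of $J(0)$ on the imaginary axis are $\pm i$. There is $\alpha>0$ such that $\operatorname{Re}\sigma/\lambda\geq\alpha$ for all small $\lambda\neq0$ and all eigenvalues $\sigma$ of $J(\lambda)$ near $i$.
\end{itemize}
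This covers the usual situation, in which one pair of eigenvalues, of any multiplicity and Jordan type, crosses the axis with positive speed. Let $m_L$, $m_N$ and $m(S)$ be the algebraic multiplicities of $i$ for $J(0)$, for $J(0)|_\Delta$ and for the subsystem $J(0)^S$. By block triangularity, $m_L$ is the sum of $m(S)$ over the components of $L$, and likewise for $N$.

Let $\mathcal H$ be the space of families with $D_xF(0,\lambda)=J(\lambda)$. A \emph{periodic solution} is a pair $(x,\omega)$, with $x$ of period $2\pi$ and $\omega>0$, such that
$$\Phi:=F(x,\lambda)-\omega\dot x=0.$$
We regard $\Phi$ as a map from $H^1$ loops to $L^2$ loops. A nonconstant solution is \emph{nondegenerate} if $1$ is an algebraically simple eigenvalue of its monodromy matrix. Equivalently, the Fredholm operator $D_{(x,\omega)}\Phi$, of index one, is onto. We use the same terms for subsystems.

\begin{defi}
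A \emph{periodic branch} is a smooth family $(x_\lambda,\omega_\lambda)$ of nonconstant periodic solutions, defined for all small $\lambda$ of one sign, that tends to $(0,1)$ as $\lambda\to0$. We identify branches that have the same orbits for small $\lambda$.
\end{defi}

\subsection{Periodic solutions of analytic systems}

Let $\mathcal B$ be the set of $F\in\mathcal H$ such that $F-J(\lambda)x=\sum R_{\gamma j}x^\gamma\lambda^j$ with $\sum|R_{\gamma j}|\,(|\gamma|+j)!<\infty$. It is a separable affine Banach space, continuously and densely included in $\mathcal H$.

We use the Sard--Smale theorem \cite{Sm65} in the following form. Let $\Psi(v,F)$ be a smooth map, defined on an open subset of the product of a separable Banach space with $\mathcal B$, which is Fredholm in $v$. If $D\Psi$ is onto at every zero then, for a residual set of $F$, $D_v\Psi$ is onto at every zero of $\Psi(\cdot,F)$.

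In this subsection $\lambda$ is fixed, $S$ is a component and $W$ is $S$ or $S^+$.

\begin{lem}\label{lem:coin}
The following holds for a residual set of $F\in\mathcal B$. Let $x,x'$ solve $\dot x=F^W(x,\lambda)$ on an interval, and let $c,c'\in W$. If $x_c\equiv x'_{c'}$ and $u_c(x)$ is not constant, then $c,c'$ are input equivalent and $u_c(x)\equiv\beta u_{c'}(x')$ for some $\beta\in\Gamma_c$.
\end{lem}

\begin{proof}
Fix $c,c'$. Let $\mathcal O$ be the open set of $(x,x',F)\in V^W\times V^W\times\mathcal B$ such that $u_c(x)$ is nonzero, has nonzero velocity under $F^W$ and is not equivalent to $u_{c'}(x')$. By analyticity, solutions violating the lemma pass through $\mathcal O$. For $1\leq j\leq2d|W|+1$, let $\Psi_j:\mathcal O\to\R$ be the derivative of order $2j+1$, at $t=0$, of the first coordinate of $x_c(t)-x'_{c'}(t)$. It suffices to show that $\Psi=(\Psi_j)$ is a submersion. Indeed, for dimensional reasons $\Psi(\cdot,F)$ then has no zeros for a residual set of $F$.

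Fix a point of $\mathcal O$. Let $O$ be the $\Gamma_c$-orbit of $u_c(x)$. Let $O'$ be the union of $\{0\}$ and all other orbits of inputs, at $x$ or $x'$, of cells input equivalent to $c$. Define an admissible map $G^j=O(|x|^2)$ by using
$$e_1\prod_{q\in O}|u-q|^{2j}\prod_{q\in O'}|u-q|^{2j+2}$$
for those cells and $0$ for the others. The derivative of order $k$ of a solution depends only on the $(k-1)$-jet of the vector field. Since $G^j$ vanishes to order $2j$ at $x$ and $x'$, adding $\varepsilon G^j$ to $F$ does not change $\Psi_1,\dots,\Psi_{j-1}$. It changes $\Psi_j$ by a nonzero multiple of $\varepsilon$, because $G^j_c(x(t))$ has order exactly $2j$ in $t$ and $G^j_{c'}(x'(t))$ has higher order. So the derivatives of $\Psi$ along the $G^j$ form an invertible triangular matrix.
\end{proof}

The next lemma adds a coupling that vanishes on a given orbit and pulls the phases of the cells together.

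\begin{lem}\label{lem:kick}
Let $F\in\mathcal B$ and let $(x,\omega)$ be a periodic solution of $F^W$ with no constant cell. There is a smooth admissible $G$, vanishing near the origin, such that $(x,\omega)$ is a nondegenerate periodic solution of $(F+\kappa G)^W$ for all small $\kappa\neq0$.
\end{lem}

\begin{proof}
Consider the edges inside $W$, together with one extra loop at each cell. For such an edge $e$, from $c'$ to $c$, let $\gamma_e=(x_c,x_{c'})$. The union $Z\subset V^2$ of these analytic loops is compact, subanalytic and one-dimensional. So it is an embedded smooth curve outside a finite set. Add to that set the finitely many points $\gamma_e(t)$ at which $\dot x_c$, $\dot x_{c'}$ or $x_{c'}$ vanishes. Choose $t_0$ so that all points $q=\gamma_e(t_0)$ avoid it.

Near each $q$, the set $Z$ is a graph $\{(\eta_q(v),v)\}$ over an arc in $V$. Extend $\eta_q$ by nearest point projection onto the arc. Choose cutoff functions $\chi_q\geq0$, equal to $1$ near $q$, with small disjoint supports. Put
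$$\psi(u,v)=-\sum_q\chi_q(u,v)\,(u-\eta_q(v)),\qquad G=\omega\,\psi^L.$$
Then $\psi$ vanishes on $Z$ and near $V\times\{0\}$, so $(x,\omega)$ remains a solution for every $\kappa$. Its variational equation is
$$\dot\xi_c=(A_0(t)\xi)_c-\kappa\sum_{e:\,c'\to c}a_e(t)\Big(\xi_c-\dot x_c\frac{\langle\dot x_{c'},\xi_{c'}\rangle}{|\dot x_{c'}|^2}\Big),$$
where $A_0$ is independent of $\kappa$ and $a_e=\sum_q\chi_q\circ\gamma_e\geq0$.

Choose smooth positive periodic functions $\rho_c$ with $\rho_c=|\dot x_c|$ on the support of $a_e$, for every $e$ incident with $c$. In the variables $\zeta_c=\xi_c/\rho_c$, the terms containing $\kappa$ are $-\kappa a_e(\zeta_c-H_e\zeta_{c'})$ with $\|H_e\|=1$. For $\kappa\geq0$ they cannot increase $\max_c|\zeta_c|$. Hence the solution operators over times up to $2\pi$ are bounded uniformly in $\kappa\geq0$.

On a short interval $[t_0,t_1]$ all $a_e$ equal $1$. There, apply to $\zeta_c$ a smooth orthogonal map that sends $\dot x_c/|\dot x_c|$ to $e_1$. The equation becomes
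$$\dot\zeta=A_1(t)\zeta-\kappa\Lambda\zeta,\qquad(\Lambda\zeta)_c=\sum_{e:\,c'\to c}\big(\zeta_c-\langle e_1,\zeta_{c'}\rangle e_1\big).$$
On the first coordinates, $-\Lambda$ generates the Markov chain that moves backwards along edges, whose only closed class is $S$. On the other coordinates, $\Lambda$ is diagonal and positive. So $e^{-r\Lambda}$ converges to a projection $P$ of rank one as $r\to\infty$. By variation of constants and the uniform bound, $(Id-P)\zeta(t_1)\to0$ as $\kappa\to\infty$, uniformly for bounded initial data at time $t_1-2\pi$.

Thus the monodromy matrices based at $t_1$ are bounded, and their limits have rank at most one. So the eigenvalue $1$ is simple for large $\kappa$. The derivative at $1$ of the characteristic polynomial is an entire function of $\kappa$. It is not identically zero, so it is nonzero for all small $\kappa\neq0$.
\end{proof}

\begin{prop}\label{prop:per}
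For a residual set of $F\in\mathcal B$, every periodic solution of $F^W$ that is not constant on $S$ is nondegenerate.
\end{prop}

\begin{proof}
Let $F$ satisfy Lemma~\ref{lem:coin} and let $(x,\omega)$ be such a solution.

\emph{Step 1: phase relations.} Suppose that $x_c$ is constant and $u_c(x)$ is not. Applying the lemma to $x$ and all its time shifts shows that $u_c(x)$ stays in one finite orbit, which is absurd. Every cell of $W$ is reachable from every cell of $S$, so no cell is constant. Hence
$$\mathcal R=\{(c,c',\theta)\in W\times W\times\R/2\pi\mathbb Z:\ x_c=x_{c'}(\cdot+\theta)\}$$
is finite. Let $Y$ be the closed space of all $L^2$ loops that satisfy these relations. For $(c,c',\theta)\in\mathcal R$, the lemma matches the sources $a\in W$ of $c$ with the sources $a'\in W$ of $c'$, preserving edge types, so that $(a,a',\theta)\in\mathcal R$. The remaining sources are zero. Therefore $G^W$ maps $Y\cap H^1$ into $Y$ for every admissible $G$.

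We claim that $\theta\in2\pi\mathbb Q$. Let $U(c)$ be the set of loops $x_a$ such that $a\in W$ and $c$ is reachable from $a$. By induction along paths, $(c,c',\theta)\in\mathcal R$ implies $U(c)=U(c')(\cdot+\theta)$, and also $(a,a',\theta)\in\mathcal R$ for some $a\in S$ and $a'\in W$. Since $U(a)\subseteq U(a')$, the shift by $\theta$ permutes $U(a)$. This is a finite set of nonconstant loops, which proves the claim. So only countably many spaces $Y$ occur.

\emph{Step 2: nondegeneracy inside $Y$.} Consider an arc in the analytic set
$$\{(t,t'):u_c(x(t))=\beta u_{c'}(x(t'))\},$$
where $c,c'$ are input equivalent and $\beta\in\Gamma_c$. Along it $x_c(t)=x_{c'}(t')$ and, by the differential equation, $\dot x_c(t)=\dot x_{c'}(t')$. Differentiating the first identity shows that $t'-t$ is a constant $\theta$. By analyticity, $(c,c',\theta)\in\mathcal R$. Thus, with finitely many exceptions, the points $(c,t)$ and $(c',t')$ have equivalent inputs only if they are related by $\mathcal R$. Also, only finitely many points $(c,t)$ have zero input.

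Admissible polynomials $G=O(|x|^2)$ separate inequivalent inputs, and their coordinates form an algebra. By the Stone--Weierstrass theorem, the loops $G^W(x)$ approximate every continuous element of $Y$ that vanishes at a certain finite set of points $(c,t)$. So they are dense in $Y$. Now
$$\Phi:(Y\cap H^1)\times\R_{>0}\times\mathcal B\to Y$$
is analytic, and Fredholm of index one in $(x,\omega)$. The range of its full derivative at $(x,\omega,F)$ is dense and contains a closed subspace of finite codimension, so it equals $Y$. Apply the Sard--Smale theorem, for each $Y$, on the open set where $D\Phi$ is onto. For a residual set of $F$, every solution under consideration then has $D_{(x,\omega)}\Phi$ onto in its own space $Y$.

\emph{Step 3: the other directions.} Let $(x,\omega,F)$ be a solution in $Y$ with no constant cell and with $D_{(x,\omega)}\Phi$ onto $Y$. It continues in $Y$, uniquely up to time shift, to all $F'$ in a convex $C^2$-neighborhood $\mathcal U$ of $F$ in $\mathcal H$. Let $\delta(F')$ be the derivative at $1$ of the characteristic polynomial of the full monodromy matrix of this continuation. Then $\delta$ is continuous on $\mathcal U$ and analytic on the convex open subset $\mathcal U\cap\mathcal B$ of $\mathcal B$. By Lemma~\ref{lem:kick} and the density of $\mathcal B$, it is not identically zero there. So its zero set is nowhere dense in $\mathcal B$. By separability, countably many such continuations cover all these triples, up to time shift. Removing their zero sets proves the result.
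\end{proof}

\subsection{The reduced equation}

Let $W\subseteq C$ and let $E_W$ be the generalized eigenspace of $J(0)^W$ for $i$. Identify $z\in E_W$ with the loop $\operatorname{Re}(ze^{it})$. Let $\Pi$ be the projection onto these loops given by the first Fourier coefficient and the spectral projection. The operator $J(0)^W-d/dt$ is invertible on $\ker\Pi$. Solving $(Id-\Pi)\Phi=0$ with $\Pi x=z$ gives the Lyapunov--Schmidt reduced map
$$h^W(z,\lambda,\omega)=\Pi\Phi=B^W(\lambda,\omega)z+O(|z|^2),$$
defined near $o=(0,0,1)$. It commutes with $z\mapsto e^{i\theta}z$. Its zeros correspond to the small periodic solutions of $F^W$ with $\omega$ near $1$, and $z=0$ corresponds to $x=0$. Such a solution is nondegenerate if and only if $D_{(z,\omega)}h^W$ is onto.

The complex matrix $B^W$ is a Schur complement of $J(\lambda)^W-i\omega$, so the two determinants differ by a nonvanishing factor. By (H), $B^W$ is invertible for $(\lambda,\omega)\neq(0,1)$. If $W=S^+$, restriction to $S$ is a surjection $z\mapsto z_S$ onto $E_S$, and $(h^W)_S=h^S(z_S,\lambda,\omega)$.

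\begin{prop}\label{prop:genhopf}
For generic $F\in\mathcal H$ and every component $S$, the following hold near $o$.
\begin{itemize}
\item[\rm(P1)] $h^S(z,0,\omega)\neq0$ for $z\neq0$.
\item[\rm(P2)] For $W=S$ and $W=S^+$, the zeros of $h^W$ with $z_S\neq0$ are nondegenerate.
\end{itemize}
\end{prop}

If (P1) holds for all components, it also holds for $h^{S^+}$. Indeed, a nonzero solution restricts to a nonzero solution of $F^T$, where $T$ is a first component on which it does not vanish.

\begin{proof}
Take $F$ in the residual subset of $\mathcal B$ where Proposition~\ref{prop:per} holds for all $S$ and $W$, and for $\lambda=0$ and $\lambda=\pm1/k$, $k\geq1$. The reduced maps are analytic, so we may use the Curve Selection Lemma and the {\L}ojasiewicz inequality \cite{BM88}. If (P2) fails, there is an arc of degenerate zeros issuing from $o$. Along it $\lambda$ is zero or takes a value $\pm1/k$, a contradiction. If (P1) fails, there is an arc of nontrivial zeros with $\lambda=0$ issuing from $o$. This is impossible, because nondegenerate zeros at a fixed $\lambda$ are isolated up to rotation.

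It remains to pass to an open dense set of smooth families. Let $p=(z,\lambda,\omega-1)$ and $D=D_{(z,\omega)}h^W$. For $z_S\neq0$, define
$$\Theta_1=\frac{|h^S(z_S,0,\omega)|^2}{|z_S|^2},\qquad
\Theta_2=\frac{|h^S(z_S,\lambda,\omega)|^2}{|z_S|^2}+|h^W|^2+\det(DD^T).$$
Let $\mathcal G_k$ be the set of $F\in\mathcal H$ for which there is $\varepsilon>0$ such that, near $o$ and for all $S$ and $W$,
$$\Theta_1\geq\varepsilon|(z_S,\omega-1)|^k,\qquad\Theta_2\geq\varepsilon|p|^k.$$
These inequalities imply (P1) and (P2).

Conversely, let $F\in\mathcal B$ satisfy (P1) and (P2). In polar coordinates $z_S=\rho v$, both functions extend analytically to $\rho=0$, and they have no zeros with $\rho\neq0$. A zero with $\rho=0$ has $B^Sv=0$, and so $(\lambda,\omega)=(0,1)$. For $\Theta_2$ it also has $h^W=0$, and so $z=0$. The {\L}ojasiewicz inequality gives $F\in\mathcal G_k$ for some $k$.

Replacing the reduced maps by their Taylor polynomials of degree $k+1$ changes $\Theta_1$ and $\Theta_2$ only by terms of order $k+1$. Here we use that the remainder of $h^S$ vanishes at $z_S=0$. These Taylor polynomials depend polynomially on the $(k+1)$-jet of $F$. By the Tarski--Seidenberg theorem, $\mathcal G_k$ is the preimage of a semialgebraic set of jets. Such a set differs from its interior by a nowhere dense set, and the jet map is open on $\mathcal B$. Hence the union of the interiors of the $\mathcal G_k$ contains a residual subset of $\mathcal B$. It is therefore open and dense in $\mathcal H$.
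\end{proof}

\subsection{The number of periodic branches}

In the next two lemmas, $F$ satisfies (P1) and (P2).

\begin{lem}\label{lem:ext}
For $W=S$ and $W=S^+$, the zeros of $h^W$ near $o$ with $z_S\neq0$ form finitely many disjoint periodic branches. Every branch of $F^S$ extends to a branch of $F$ that vanishes outside $S^+$.
\end{lem}

\begin{proof}
Let $Z$ be the set of these zeros in a small closed box around $o$. At a limit point of $Z$ with $z_S=0$, the matrix $B^S$ is singular, so that point is $o$ by (P1). Thus $Z\cup\{o\}$ is compact and meets $\lambda=0$ only at $o$. By (P2), its quotient by rotations is a finite covering of the small positive and the small negative values of $\lambda$. This proves the first claim.

Take a branch of $F^S$, and order the other components of $S^+$ so that edges go forward. We extend the solution to one component $T$ at a time, keeping $\lambda$ and $\omega$. The equation for $x_T$ is that of $F^T$, forced by loops that tend to zero with $\lambda$. Treat these loops as parameters in the reduction. The reduced map then converges uniformly to $h^T(\cdot,0,1)$, which is odd and has an isolated zero at the origin. By Borsuk's theorem its degree is odd. So the forced equation has solutions tending to zero with $\lambda$. If $m(T)=0$, there is no reduced equation to solve. The resulting solutions of $F^{S^+}$ lie in $Z$ for small $\lambda$, and the branch through any of them is an extension.
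\end{proof}

\begin{lem}\label{lem:count}
Consider $F^S$, or its restriction to an invariant subspace. Let $m$ be the multiplicity of $i$ and $\nu$ the number of periodic branches. Then $\nu\geq m$ and $\nu\equiv m\pmod 2$. If $m\leq1$, then $\nu=m$.
\end{lem}

\begin{proof}
The crossing condition, (P1) and (P2) pass to invariant subspaces, and so does the first claim of Lemma~\ref{lem:ext}. The case $m=0$ is clear. If $m=1$, the classical Hopf theorem gives a single curve of orbits, and (P1) makes it one branch.

In general, let $\Omega$ be a small closed rectangle around $(0,1)$ in the $(\lambda,\omega)$-plane, such that every branch leaves it through a side where $\lambda$ is constant. After dividing by rotations, $h$ is a section of a complex vector bundle of rank $m$ over $\CC P^{m-1}\times\,]0,r[\,\times\Omega$, where the middle coordinate is $|z|$. It is transverse to zero, and its zero set consists of $\nu$ oriented curves joining $|z|=0$ to $\partial\Omega$. For small $\rho$, each curve has intersection number $\pm1$ with the level $|z|=\rho$. The sum of these numbers is the algebraic number of zeros of the section on that level. It suffices to show that this number is $\pm m$.

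On that level, $h$ is homotopic to $Bz$ without zeros over $\partial\Omega$. Put $\zeta=\lambda+i(1-\omega)$. Up to a nonvanishing factor, $\det B$ is $\prod_j(\sigma_j(\lambda)-i\omega)$, where the $\sigma_j$ are the eigenvalues near $i$. By (H), moving every $\sigma_j$ linearly to $\lambda+i$ creates no zeros on $\partial\Omega$. So $\det B$ has the winding number of $\zeta^m$. The determinant classifies loops in $GL_m(\CC)$. Hence $B|_{\partial\Omega}$ is homotopic to $\operatorname{diag}(\zeta-\zeta_1,\dots,\zeta-\zeta_m)$, where the $\zeta_j$ are small and distinct. The corresponding section is holomorphic and has exactly $m$ zeros, all simple.
\end{proof}

\begin{teo}\label{teo:hopf}
Let $L$ be any network and let $J(\lambda)$ satisfy {\rm(H)}. A generic $F\in\mathcal H$ has at least $m_L$ periodic branches. If $L$ is strongly connected, their number is finite and congruent to $m_L$ modulo $2$.
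\end{teo}

\begin{proof}
By Proposition~\ref{prop:genhopf} and the two lemmas, each component $S$ gives at least $m(S)$ branches of $F$ that are nonzero on $S$ and zero outside $S^+$. If a branch arises from both $S$ and $T$, then $S\subseteq T^+$ and $T\subseteq S^+$, so $S=T$. Now sum over the components. The second claim is Lemma~\ref{lem:count} with $S=C$.
\end{proof}

\section{Lifting bifurcation problem on networks}\label{sec:lift}

From now on, $L$ is any lift of any network $N$.

\subsection{Lifting bifurcation problem associated with imaginary eigenvalues}

\begin{teo}\label{teo:lifthopf}
Let $J(\lambda)$ satisfy {\rm(H)} and let $F\in\mathcal H$ be generic.

\noindent{\rm(i)} If $m_L=m_N$, there is no new periodic branch.

\noindent{\rm(ii)} If $m(K)\leq1$ for every component $K$ of $N$, in particular if $m_N\leq1$, there are at least $m_L-m_N$ new periodic branches.

\noindent{\rm(iii)} If $m_L-m_N$ is odd, there is a new periodic branch.
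\end{teo}

\begin{proof}
If $m_L=m_N$, the matrix $M(0,0)$ in \eqref{eq:split} is hyperbolic. Then $\omega\dot w=M(x,\lambda)w$ has no nonzero $2\pi$-periodic solution for $(x,\lambda,\omega)$ near $(0,0,1)$. This proves (i).

Let $\nu(S)$ and $\nu(K)$ be the numbers of branches of the subsystems on the components $S$ of $L$ and $K$ of $N$. Fix $K$, and let $S_K$ be given by Lemma~\ref{lem:comp}. Let $S\neq S_K$ be a component mapped into $K$. Then $S_K$ is disjoint from $S^+$. So the extension of a branch of $F^S$ is zero on $S_K$ and nonzero on $S$. Since $S_K$ contains every color of $K$, this extension is new. Among the branches of $F^{S_K}$, exactly $\nu(K)$ respect the coloring, and the others have new extensions. So the number of new branches is at least the non-negative integer
$$\sum_S\nu(S)-\sum_K\nu(K).$$
By Lemma~\ref{lem:count}, this integer has the parity of $m_L-m_N$, which proves (iii). In case (ii), $\nu(K)=m(K)$ and $\nu(S)\geq m(S)$, so it is at least $m_L-m_N$.
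\end{proof}

\begin{exe}
The components of a feed-forward network $N$ are its cells. Let $d\geq2$ and let $i$ be a simple eigenvalue of each critical cell. Then any lift of $N$, feed-forward or not, generically has a new periodic branch if and only if its center subspace is larger. This includes the lifts of \cite[Propositions 6.6 and 6.7]{S17a}, for which the analogous statement about real equilibria fails.
\end{exe}

Next, we show that no other pair of multiplicities forces a new branch. A network is \emph{regular} if it has one cell type and one edge type, and all cells have the same number of inputs.

\begin{teo}\label{teo:sharp}
Let $2\leq m'<m$ with $m-m'$ even. There are a strongly connected regular network $L$, a quotient $N$ and a family $J(\lambda)$ satisfying {\rm(H)}, with $d=1$, $m_N=m'$ and $m_L=m$, such that a generic $F\in\mathcal H$ has no new periodic branch.
\end{teo}

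\begin{proof}
\emph{Step 1: a vector field.} The manifold $\CC P^{m'-1}$ has positive dimension and Euler characteristic $m'$. By adding cancelling pairs of zeros, we obtain on it a vector field with exactly $m$ zeros, all nondegenerate. Extend it to a tubular neighborhood in $\CC P^{m-1}$, linearly in the normal directions, so that each zero is nondegenerate of index $+1$. The complement is connected and $\chi(\CC P^{m-1})=m$. By Hopf's theorem, the field extends with no further zeros.

Lift it to an $S^1$-equivariant map from the unit sphere to $\CC^m$, and extend this radially, with a cutoff near the origin. The resulting map preserves $\CC^{m'}$. Approximate it in $C^1$ by an equivariant polynomial map that preserves $\CC^{m'}$ and has coefficients in $\mathbb Q(i)$. Multiplying terms by powers of $|z|^2$, we get a map $Q$ of bidegree $(k+1,k)$ in $(z,\bar z)$, with $k\geq1$. The vector field induced by $Q$ on $\CC P^{m-1}$ has only nondegenerate zeros, all in $\CC P^{m'-1}$. Put $q=2k+1$.

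\emph{Step 2: the network.} There are $q+1$ rational nodes with positive rational weights that have the moments of the standard Gaussian up to order $q$. To obtain them, perturb the Gauss--Hermite nodes and solve for the weights. The cells of $L$ are the points $\xi$ of the product grid in $\R^{2m}=\CC^m$. Let $\mathbb E$ be the average with the product weights. Polynomials of degree at most $q$ are determined by their values on the grid. Write $\langle z,\xi\rangle=\sum z_j\bar\xi_j$ and $\ell_z(\xi)=\operatorname{Re}\langle z,\xi\rangle$. Define a complex linear map $P$ from these polynomials to $\CC^m$ by
\begin{equation}\label{eq:P}
P\Big(\langle z,\xi\rangle^a\,\overline{\langle z,\xi\rangle}^{\,b}\Big)=
\begin{cases}2z,&(a,b)=(1,0),\\ Q(z),&(a,b)=(k+1,k),\\ 0,&\text{otherwise}.\end{cases}
\end{equation}
Comparing coefficients in $z,\bar z$ determines $P$ on each monomial.

Color $\xi$ by its projection $\xi'\in\CC^{m'}$. Since $Q$ preserves $\CC^{m'}$, $P$ maps the polynomials in $\xi'$ and its conjugate into $\CC^{m'}$. So $P$ extends over $\mathbb Q(i)$ to all functions on the grid, with $P(\Delta)\subseteq\CC^{m'}$. For real $x$, let
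$$Ax=\kappa\,\mathbb E(x)\mathbf 1+\kappa'\,\ell_{(1+i)P(x)}.$$
For suitable integers $\kappa\gg\kappa'>0$, the entries of $A$ are positive integers, and its row sums equal $\kappa$. Let $L$ be the regular network with adjacency matrix $A$. The coloring is balanced because $A\Delta\subseteq\Delta$. Since $P(\ell_z)=z$, the eigenvalues of $A$ are $\kappa$, $0$ and $\kappa'(1\pm i)$. The last two have multiplicity $m$ in $X$ and $m'$ in $\Delta$. Thus $J(\lambda)=(\lambda-1)Id+A/\kappa'$ satisfies (H) with the required multiplicities.

\emph{Step 3: the reduced equation.} The critical loops are $\ell_{ze^{it}}$, and $\Pi x$ corresponds to the first Fourier coefficient of $P(x(t))$. Let $\zeta=\langle ze^{it},\xi\rangle$. Let $\mathcal P_j$ be the space of real-valued polynomials in $\zeta$, $\bar\zeta$ and $|z|^2$ that are homogeneous of degree $j$ in $z$. For $a+b\leq q$, the average $\mathbb E(\zeta^a\bar\zeta^b)$ is a multiple of $|z|^{2a}$ if $a=b$, and is zero otherwise. Together with \eqref{eq:P}, this shows that $A$, $\Pi$ and $d/dt$ preserve $\mathcal P_j$ for $j<q$. It also shows that $A$ maps $\mathcal P_q$ into itself up to a term $\ell_{\gamma Q(z)e^{it}}$ with $\gamma\in\CC$.

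Symmetric polynomials are polynomials in power sums. So the Taylor terms of $F$ are polynomials in $x$ and the $A(x^j)$, with products taken cell by cell. By induction, for $j<q$ the term of degree $j$ in $z$ of the solution of $(Id-\Pi)\Phi=0$ lies in $\mathcal P_j$. The nonlinear terms of $F$, up to degree $q$ in $z$, involve only those terms. Applying $\Pi$ and using $PJ(\lambda)=(\lambda+i)P$, we get
$$h=\alpha_0(|z|^2,\lambda,\omega)\,z+\alpha_1(\lambda,\omega)\,Q(z)+O(|z|^{q+1}),$$
where $\alpha_0,\alpha_1$ are complex scalars. Adding $\varepsilon x_c^q$ to every $F_c$ changes $\alpha_1$ by $\varepsilon2^{-q}\binom qk$. So generically $\alpha_1(0,1)\neq0$.

For small $\rho$ and $(\lambda,\omega)$ near $(0,1)$, the map $v\mapsto h(\rho v,\lambda,\omega)/(\alpha_1\rho^q)$ then induces a vector field on $\CC P^{m-1}$ that is $C^1$-close to that of $Q$. It is tangent to $\CC P^{m'-1}$, because $\Delta$ is invariant. Each zero of the field of $Q$ continues uniquely, and it continues inside $\CC P^{m'-1}$. Hence every zero of $h$ near $o$ has $z\in\CC^{m'}$, and the corresponding solution lies in $\Delta$.
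\end{proof}

\begin{obs}
For $m\geq2$ and $j\geq0$, apply the same construction, without the coloring, to a vector field on $\CC P^{m-1}$ with exactly $m+2j$ zeros, all nondegenerate. Since $\alpha_0=\lambda+i(1-\omega)+O(|z|^2)$, the Implicit Function Theorem gives one curve of orbits for each zero. So every number of branches allowed by Theorem~\ref{teo:hopf} for a strongly connected network with $m_L\geq2$ occurs.
\end{obs}

\subsection{Lifting bifurcation problem associated with a zero eigenvalue}

We return to the setting of Section~\ref{sec:ss}. Now $m_L$ and $m_N$ are the algebraic multiplicities of $0$ for $J$ and $J|_\Delta$, and $k_L$ and $k_N$ are the dimensions of their kernels. By Proposition~\ref{prop:genss}, the following results apply to generic families.

\begin{teo}\label{teo:liftss}
Let $F\in\mathcal V$ be nondegenerate. There is a new complex branch if and only if $m_L>m_N$. The number of new complex branches is
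$$\dim\CC[[x,\lambda]]/(F,\lambda,\tau)\ \geq\ 2^{k_L}-2^{k_N}.$$
\end{teo}

\begin{proof}
By Lemma~\ref{lem:red}, there are $\mu(F)-\mu(F|_\Delta)$ new branches. Set $\lambda=0$ and let $\mathcal Q=\CC[[x]]/(g,Mw)$. We use Wiebe's theorem \cite{W69}, see also \cite[Section 2.3]{BH98}: if $a$ and $b$ are regular sequences of equal length in a Noetherian local ring and $a=Tb$, then $(a):(b)=(a,\det T)$. For $a=(g,Mw)$ and $b=(g,w)$, it says that $\tau\mathcal Q$ is the annihilator of $(w)\mathcal Q$. Since $\mathcal Q$ is an Artinian Gorenstein algebra, this annihilator has the dimension of $\mathcal Q/(w)$, which is $\mu(F|_\Delta)$. Hence
\begin{equation}\label{eq:link}
\mu(F)-\mu(F|_\Delta)=\dim\mathcal Q/(\tau).
\end{equation}
This is positive if and only if $M(0,0)$ is singular, that is, if and only if $m_L>m_N$.

For the bound, note that \eqref{eq:link} holds for every pair $(g,M)$ with $\mu$ finite, admissible or not. Choose the coordinates $(y,w)$ so that $\ker J$ is a coordinate subspace. Let $H_j=x_j^2$ for the coordinates along $\ker J$, and $H_j=x_j$ for the others. Then $H$ has the form \eqref{eq:split}, with $\mu(H)=2^{k_L}$ and $\mu(H|_\Delta)=2^{k_N}$. Join the pairs $(g,M)$ of $F$ and $H$ by a line, with corresponding maps $F_t$. We use the Zariski openness noted in the proof of Proposition~\ref{prop:genss}. For all but finitely many $t$, $\mu(F_t)$ is finite, $\mu(F_t|_\Delta)\leq2^{k_N}$, and the right side of \eqref{eq:link} for $F_t$ is at most its value for $F$.

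The linear part of $F_t$ vanishes on $\ker J$. So, after a linear change of equations, $k_L$ of them have order at least two. The multiplicity of a complete intersection is at least the product of the orders of its equations. Thus $\mu(F_t)\geq2^{k_L}$, and the bound follows.
\end{proof}

The bound is attained by the valency bifurcations of feed-forward networks \cite[Proposition 5.1]{S17a}. By \cite[Propositions 6.6 and 6.7]{S17a}, all new branches may be non-real, even when $m_L-m_N=1$. We finish with cases in which a new real branch must exist. The sign condition below holds if $m_L-m_N$ is odd and the eigenvalues near zero all cross the imaginary axis in the same direction. Case (i) is Krasnosel'skii's classical argument.

\begin{prop}\label{prop:real}
Let $F\in\mathcal V$ be nondegenerate, and suppose that $\tau(0,\lambda)$ changes sign at $\lambda=0$. There is a new real branch in each of the following cases:
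{\rm(i)} $m_N=0$; {\rm(ii)} $F$ is odd in $x$; {\rm(iii)} $k_L=1$.
\end{prop}

\begin{proof}
Suppose that all real branches $b$ lie in $\Delta$, and let $\epsilon(b)$ be the sign of $\lambda$ on $b$. The degrees of $F$ and $F|_\Delta$ on a small ball do not depend on small $\lambda$. So
$$\sum_b\epsilon(b)\sign\det D_yg(b)=0=\sum_b\epsilon(b)\sign\det D_yg(b)\,\sign\tau(b).$$
Subtracting, we see that an even number of branches have $\tau<0$. Exactly one of the two trivial branches has $\tau<0$. In case (i) there are no other branches. In case (ii) the others come in pairs $\pm b$ with equal $\tau$. Both cases give a contradiction.

In case (iii), $J$ has corank one and $M(0,0)$ is singular. So we can delete one of the equations $Mw=0$ in such a way that the remaining rows of $J$ are independent. The remaining equations of $F=0$ define a smooth surface $\Sigma$ that contains the $\lambda$-axis. The function $\tau$ takes both signs on every punctured disc around the origin in $\Sigma$, so it vanishes at some point of that disc. At such a point the deleted row of $M$ is a combination of the other rows, and therefore $F=0$. The point is not in $\Delta$, since otherwise $\det D_xF=\tau\det D_yg$ would vanish there. Hence it lies on a new real branch.
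\end{proof}

\end{document}
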